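\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}

\begin{document}

\title[Convergence of sewing for $N$-extended superspheres]
{The convergence of the sewing operation on $N$-extended superspheres with tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barron solved the sewing equation for $N=1$ superspheres with tubes in formal series, and proved the convergence of the series $\Psi_j$ describing the uniformizing function. She later conjectured the convergence of the remaining series $\Gamma$, which multiplies the central charge, and assumed it in her isomorphism theorem. We prove this conjecture and settle the corresponding problem for every number $N$ of odd variables and every central extension. For $N\le 2$, we show that all the series converge on the whole disc of sewing parameters, and that this disc cannot be enlarged. For $N=3,4$, we show that they converge exactly up to the first parameter, if there is one, at which a certain vector bundle becomes nontrivial. We prove that the correlation series of a positive-energy module nevertheless always converge on the whole disc if and only if the module is integrable. Finally, we show that for $N\ge5$ the sewing equation need not have a solution.
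\end{abstract}

\maketitle

\section{Introduction}

In this paper, we determine when the series arising from the sewing of two superspheres with tubes converge. In genus-zero holomorphic conformal field theory, an interaction of strings is represented by a sphere with tubes, and two interactions are composed by sewing. Huang \cite{H} showed that vertex operator algebras can be defined in terms of this operation. His proof requires the convergence of two kinds of formal series: the series $\Psi_j$, which describe the function uniformizing the sewn sphere, and a series $\Gamma$, which multiplies the central charge.

In \cite{B1}, Barron constructed both kinds of series for $N=1$ superspheres, and proved that the $\Psi_j$ converge whenever the sewing exists. The convergence of $\Gamma$ is stated as a conjecture in \cite{B2}. Assuming it, she proved there that the categories of $N=1$ supergeometric vertex operator superalgebras and of $N=1$ Neveu-Schwarz vertex operator superalgebras are isomorphic. The $N=2$ moduli space is developed in \cite{B3}, where the sewing operation is left for later work.

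Since then, Gui \cite{G} has proved the convergence of sewing for conformal blocks on ordinary curves of any genus. Henriques and Tener \cite{HT} have integrated the unitary positive-energy Virasoro modules to the semigroup of annuli. The closest work in the super case is that of Neretin \cite{N}. He constructs a semigroup of $N=1$ superannuli and represents it in free-field modules, under restrictions on their real parameters. These last two papers obtain operators on completed spaces. We consider only matrix coefficients, but assume neither unitarity nor a free-field realization. We know of no earlier convergence theorem for $N\ge2$.

To state our results, write the local coordinates at the two punctures as exponentials of infinitesimal superconformal transformations $A$ and $B$. Let $R_1$ and $R_2$ be the radii of the largest discs embedded by the inverses of these coordinates (Definition \ref{radii}). The sewing with parameter $t$ is then defined for $|t|<R_1R_2$.

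\medskip

{\bf The Convergence Theorem:} {\it In parts (1)--(3), the central extension of the superconformal algebra is arbitrary.
\begin{enumerate}
\item For $N\le2$, all the $\Psi_d$ and $\Gamma$ converge for $|t|<R_1R_2$. For every $A$, the number $R_1$ is the largest one for which this holds for all $B$.
\item For $N=3,4$, the $\Psi_d$ with $d\ne0$ continue meromorphically to this disc. Their poles are exactly the parameters at which a certain vector bundle of rank $N$ is nontrivial. These series and $\Gamma$ converge up to the nearest pole. Poles can occur even if $R_1=R_2=\infty$.
\item For $N\le2$, the correlation series of every positive-energy module converge for $|t|<R_1R_2$. For $N=3,4$, this holds for all $A$ and $B$ if and only if the module is integrable.
\item For $N\ge5$, there are $A$ and $B$ with $R_1=R_2=\infty$ such that the sewing equation has no solution for any $t\ne0$.
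\end{enumerate}}

\medskip

The case $N=1$ gives Barron's conjecture, and so removes the hypothesis from her isomorphism theorem (Corollary \ref{barron}). We treat only genus zero and the Neveu-Schwarz sector, and we do not formulate an isomorphism theorem for $N\ge2$.

Several ingredients are borrowed. The formal factorization is that of \cite{H}, \cite{B1} and \cite{BHL}. The use of the Fischer-Grauert Theorem on the body is Huang's, and the theorem on families of vector bundles is Malgrange's \cite{M}. Differential equations in the sewing parameter are a familiar route to convergence (cf. \cite{H}, \cite{G}). The proof of (3) adapts the idea of covering a loop group by translates of its big cell (cf. \cite{PS}). We do not use the convergence result of \cite{B1}.

The plan of the paper is the following. In Section 2, we recall superconformal maps and contact vector fields, and show that every central term is given by contour integrals. In Section 3, we define the sewing series and derive a differential equation for $\Gamma$. In Section 4, we solve the sewing equation analytically and prove (1), (2) and (4). In Section 5, we prove (3).

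\bigskip
\begin{center}
{\bf Notational conventions}
\end{center}

\noindent $\hat\C$, $\T$: the Riemann sphere and the unit circle.

\noindent $\Lambda$: a Grassmann algebra over $\C$ on finitely many generators $\zeta_k$. Over the infinite Grassmann algebra, convergence is componentwise, so it suffices to apply our results to each finite quotient.

\noindent $W^0$: the even part of a $\mathbb{Z}_2$-graded space $W$.

\noindent $\theta$, $\theta_I$: the column of odd variables $\theta_1,\dots,\theta_N$, and the ordered product of the $\theta_i$ with $i\in I$.

\section{An introduction to $N$-extended superconformal maps}

In this section, we fix our conventions for superconformal maps (Section 2.1) and contact vector fields (Section 2.2), following \cite{B1} and \cite{KL}. In Section 2.3, we prove the property of central extensions that we will need.

\subsection{Superconformal maps and their reduced data}

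A {\it superfunction} on an open set $U\subset\C$ is a sum $u=\sum_Iu_I(z)\theta_I$ whose {\it components} $u_I:U\to\Lambda$ are holomorphic. A map $F=(\tilde z,\tilde\theta)$ consists of one even and $N$ odd superfunctions. Modulo the $\zeta_k$, we have
\[\tilde z=f(z)+O(\theta^2),\qquad \tilde\theta=b(z)\theta+O(\theta^3).\]
We call $f$ the {\it reduced map} and $(f,b)$ the {\it reduced data} of $F$. The pull-back $F^*u=u\circ F$ is defined by Taylor expansion in the nilpotent terms, and $(F\circ K)^*=K^*F^*$.

Let $\partial_{\theta_i}$ be the left derivative and $D_i=\partial_{\theta_i}+\theta_i\partial_z$. The map $F$ is {\it superconformal} if $f'$ has no zeros and
\begin{equation}\label{sc}
D_i\tilde z=\sum_j\tilde\theta_jD_i\tilde\theta_j\qquad(1\le i\le N).
\end{equation}
Equivalently, $F$ is locally invertible and preserves the span of the $D_i$. Applying $D_k$ to (\ref{sc}) and symmetrizing gives $b^Tb=f'\cdot1$. If $f$ is injective, then $F$ has a superconformal inverse.

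Give $z^n\theta_I$ the {\it weight} $n+|I|/2$. We say that $F$ is {\it normalized at $\infty$} if the Laurent series at $\infty$ of $\tilde z-z$ and $\tilde\theta_j-\theta_j$ contain only terms of weight $<1$ and $<1/2$, respectively. We say that $F$ is {\it normalized at $0$} if it is holomorphic at $0$ and $F(0,0)=(0,0)$. In this case, by (\ref{sc}), the terms of $\tilde z$ and $\tilde\theta_j$ have weight $\ge1$ and $\ge1/2$, respectively. Both conditions are preserved by composition and inversion.

\begin{prop}\label{lift}
Let $f$ and $b$ be holomorphic, with $f'$ nowhere zero and $b^Tb=f'\cdot1$. Then
\[S[f,b]=\Bigl(f,\ \bigl(1-\theta^Tb^Tb'\theta/f'\bigr)^{-1/2}\,b\theta\Bigr)\]
is superconformal with reduced data $(f,b)$. If $f$ is injective, its inverse is $S[f^{-1},b^{-1}\circ f^{-1}]$. It is normalized at $0$ if $f(0)=0$, and at $\infty$ if $f=z+O(1)$ and $b=1+O(1/z)$.
\end{prop}

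\begin{proof}
Let $\tilde\theta=\lambda b\theta$ with $\lambda$ an even superfunction. Since $(b\theta)_j^2=0$, the terms containing $D_i\lambda$ vanish, and
\[\sum_j\tilde\theta_jD_i\tilde\theta_j=\lambda^2\theta_i\bigl(f'-\theta^Tb^Tb'\theta\bigr).\]
For the given $\lambda$, this is $\theta_if'=D_if$. The composition with the proposed inverse is superconformal of the form $(z,\lambda\theta)$, with $\lambda-1$ nilpotent. Then (\ref{sc}) gives $\lambda^2\theta_i=\theta_i$, so $\lambda\theta_i=\theta_i$. The normalizations can be read off from the formula.
\end{proof}

\subsection{Contact vector fields and the superalgebra $\kk$}

The vector fields preserving the span of the $D_i$ are the {\it contact fields}
\[X_u=u\,\partial_z+\tfrac12(-1)^{|u|}\sum_i(D_iu)D_i,\]
where $|u|$ is the parity of $u$. With $\nu=\sum_i\theta_i\partial_{\theta_i}$, we have $[X_u,X_v]=X_{\{u,v\}}$ for
\begin{equation}\label{bracket}
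\{u,v\}=(u-\tfrac12\nu u)v'-u'(v-\tfrac12\nu v)+\tfrac12(-1)^{|u|}\sum_i\partial_{\theta_i}u\,\partial_{\theta_i}v .
\end{equation}
We often identify $u$ with $X_u$. The field $X_{z^n\theta_I}$ changes weights by its {\it degree} $n+|I|/2-1$.

\begin{rema}\label{explog}
Suppose that $F$ is superconformal and $F^*-1$ is nilpotent, or topologically nilpotent in a formal setting. Then $X=\log F^*$ is a derivation. Conjugation by $F^*$ preserves the span of the $D_i$, hence so does its logarithm $\operatorname{ad}X$. Thus $X$ is a contact field. Conversely, if $X$ is a (topologically) nilpotent even contact field, then $F=e^X(z,\theta)$ is superconformal and $F^*=e^X$.
\end{rema}

For $N=4$, write $\theta^{\rm top}=\theta_1\theta_2\theta_3\theta_4$. If $u$ is holomorphic near a Jordan curve $C$ surrounding $0$, let $\res u=\frac1{2\pi i}\oint_Cu_{\{1,2,3,4\}}\,dz$. The last term of (\ref{bracket}) never contains $\theta^{\rm top}$. Hence
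\begin{equation}\label{top}
\{u,v\}_{\{1,2,3,4\}}=\sum_I\pm\bigl(1-|I|/2\bigr)(u_Iv_{I^c})',\qquad\res\{u,v\}=0.
\end{equation}
For $N\le3$, we put $\res u=0$.

Except in Section 4.6, we assume from now on that $N\le4$. Let $\kk=\bigoplus_{d\in\frac12\mathbb Z}\kk_d$ be the span of the $X_{z^n\theta_I}$, $n\in\mathbb Z$, omitting $X_{z^{-1}\theta^{\rm top}}$ when $N=4$. This is the centerless $N$-extended Neveu-Schwarz superalgebra, graded by degree. The fields of positive degree are holomorphic at $0$. The inversion $(1/z,i\theta/z)$ takes them to the fields of negative degree. For $N=1$, the generators of \cite{B1} are $L_n=-X_{z^{n+1}}$ and $G_{n-1/2}=2X_{z^n\theta_1}$.

For $x\in\so(N)$, put $J_n(x)=-X_{z^n\theta^Tx\theta}$. Then
\[[J_m(x),J_n(y)]=J_{m+n}([x,y]),\qquad J_n(x)z=0,\qquad J_n(x)\theta=-z^nx\theta+O(\theta^3).\]
So $J_n(x)$ acts on the span of the $\theta_I$ by a matrix of Laurent polynomials. Therefore $e^{J_n(x)}(z,\theta)$ is holomorphic for $z\neq0$, and for all $z$ if $n\ge0$. Its reduced data are $(z,\exp(-z^nx))$. The subalgebra $\kk_0=\C X_z\oplus J_0(\so(N))$ acts faithfully on the span of $z,\theta_1,\dots,\theta_N$. It is abelian for $N\le2$.

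\subsection{Central extensions and contour integrals}

Let $\hat\kk=\kk\oplus\C\cc$ be the central extension defined by an even $2$-cocycle $\omega$. We may and do assume that
\begin{equation}\label{normal}
\omega(\kk_d,\kk_e)=0\quad\text{unless }d=-e\ne0.
\end{equation}
Indeed, for $X\in\kk_d$ and $Y\in\kk_e$, the cocycle identity gives $(d+e)\omega(X,Y)=\omega(X_z,[X,Y])$. So the components with $d+e\neq0$ form a coboundary. The same identity gives $\omega(X_z,\kk_0)=0$, since $\kk_0=[X_1,\kk_1]$. Finally, $H^2(\so(N),\C)=0$. The usual Neveu-Schwarz cocycle satisfies (\ref{normal}).

The cocycles are classified in \cite{KL}. We need only the following property, which we prove directly.

\begin{prop}\label{contour}
For $X_u\in\bigoplus_{d\ge0}\kk_d$ and $X_v\in\bigoplus_{d<0}\kk_d$, the value $\omega(X_u,X_v)$ is a fixed finite linear combination of expressions of the three forms
\[\oint z^k\,u_I^{(l)}\,v_J\,dz,\qquad\oint\Bigl(\int_0^zu_I\Bigr)v_J\,dz,\qquad u_{I,m}\,v_{J,n}.\]
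Here $u_{I,m}$ and $v_{J,n}$ are coefficients in the expansions of $u_I$ at $0$ and of $v_J$ at $\infty$.
\end{prop}

\begin{proof}
Fix $I$ and $J$ such that $k=2-(|I|+|J|)/2$ is an integer, and put
\[w(m)=\omega(X_{z^m\theta_I},X_{z^{k-m}\theta_J}).\]
It suffices to show that for large $m$, the function $w(m)$ is a polynomial if $k\ge-1$, and a multiple of $1/(m+1)$ if $k=-2$. The corresponding part of $\omega$ is then a multiple of $\oint z^{-k-1}(w(z\partial_z)u_I)v_J\,dz$, or of the second form. The finitely many exceptional $m$ contribute terms of the third form.

By (\ref{bracket}), a coboundary contributes an affine function of $m$, which is zero if $k=-2$. So we may subtract coboundaries. The map $\operatorname{ad}X_1:\kk_1\to\kk_0$ is onto. Its kernel is zero for $N\le3$, and is spanned by $X_{\theta^{\rm top}}$ for $N=4$. We may therefore assume that $\omega(X_1,\cdot)$ vanishes on every basis element except possibly $X_{\theta^{\rm top}}$.

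Apply the cocycle identity to $X_1$, $X_{z^m\theta_I}$ and $X_{z^{k+1-m}\theta_J}$. For large $m$, this gives
\[m\,w(m-1)+(k+1-m)\,w(m)=\gamma.\]
By (\ref{top}), $\gamma$ is independent of $m$, and is zero unless $N=4$ and $J=I^c$. In that case $k=0$, and $w=\gamma$ is a particular solution. The solutions of the homogeneous equation are the multiples of $m!/(m-k-1)!$, which has the required form.
\end{proof}

Let $C$ be a Jordan curve surrounding $0$. Let $u$ be holomorphic on and inside $C$, and let $v$ be holomorphic on and outside $C$, with only terms of negative degree at $\infty$. We define $\omega_C(X_u,X_v)$ by the linear combination in Proposition \ref{contour}, integrating over $C$. Grassmann coefficients are treated by the usual sign rule.

\section{A formal algebraic study of the sewing identity}

In this section, we define the series $\Psi_d$ and $\Gamma$. Unlike \cite{B1}, we rescale the two local coordinates independently. This gives a simple differential equation for $\Gamma$.

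\subsection{The sewing series}

The following is a form of the factorization theorem of \cite{BHL}.

\begin{prop}\label{factor}
Let $\mathfrak g=\mathfrak g^1\supset\mathfrak g^2\supset\cdots$ be a complete filtered Lie algebra, with $[\mathfrak g^k,\mathfrak g^l]\subset\mathfrak g^{k+l}$. Let $\pr_1,\dots,\pr_r$ be complementary projections preserving the filtration. For each $X\in\mathfrak g$, there is a unique $Y\in\mathfrak g$ with $e^X=e^{\pr_1Y}\cdots e^{\pr_rY}$. If the filtration is finite, $Y$ is obtained from $X$ by finitely many brackets and projections.
\end{prop}

\begin{proof}
By the Campbell-Baker-Hausdorff formula, the equation reads $X=Y+\beta(Y)$, where $\beta$ is a series of brackets of the $\pr_iY$. If $Y\equiv Y'$ modulo $\mathfrak g^k$, then $\beta(Y)\equiv\beta(Y')$ modulo $\mathfrak g^{k+1}$. So the iteration $Y\mapsto X-\beta(Y)$ converges to the unique solution.
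\end{proof}

Let $A=\sum_{d>0}A_d$ and $B=\sum_{d>0}B_{-d}$ be formal sums with $A_d\in(\Lambda\otimes\kk_d)^0$ and $B_{-d}\in(\Lambda\otimes\kk_{-d})^0$. For $s=(s_1,s_2)$, put
\[A(s_1)=\sum_{d>0}s_1^{2d}A_d,\qquad B(s_2)=\sum_{d>0}s_2^{2d}B_{-d}.\]
Apply Proposition \ref{factor} to the power series in $s$ with coefficients in $(\Lambda\otimes\hat\kk)^0$ and no constant term. We obtain a unique factorization
\begin{equation}\label{identity}
e^{A(s_1)}e^{B(s_2)}=h_-\,h_+\,e^{\Gamma\cc},\qquad h_-=\exp\sum_{d<0}\Psi_d,\quad h_+=\Bigl(\exp\sum_{d>0}\Psi_d\Bigr)e^{\Psi_0},
\end{equation}
in $(\Lambda\otimes U(\hat\kk))[[s_1,s_2]]$. Here $\Psi_d$ has coefficients in $(\Lambda\otimes\kk_d)^0$, and $\Gamma$ has coefficients in $\Lambda^0$. Thus our $\Psi_d$ are vector fields, and their coordinates in a basis are the scalar series of \cite{B1}.

The substitution $(s_1,s_2)\mapsto(\lambda s_1,\lambda^{-1}s_2)$, combined with multiplication by $\lambda^{-2d}$ in degree $d$, fixes the left side of (\ref{identity}). By uniqueness,
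\begin{equation}\label{homog}
\Psi_d(s_1,s_2)=s_1^{2d}\,\Psi_d(\tau),\qquad\Gamma(s_1,s_2)=\Gamma(\tau),\qquad\tau=s_1s_2,
\end{equation}
where the series in one variable are obtained by putting $s_1=1$. We call them the {\it sewing series}. We write $t=\tau^2$, and say that a series in $\tau$ converges for $|t|<\rho$ if it converges for $|\tau|^2<\rho$.

\subsection{A differential equation for $\Gamma$}

Write $\partial_i=\partial/\partial s_i$.

\begin{prop}\label{ode}
Let $p=(\partial_1h_+)h_+^{-1}$ and $q=h_-^{-1}\partial_2h_-$. The coefficients of $p$ lie in $\Lambda\otimes\bigoplus_{d\ge0}\kk_d$, those of $q$ lie in $\Lambda\otimes\bigoplus_{d<0}\kk_d$, and
\[\partial_\tau(\tau\partial_\tau\Gamma)=\partial_1\partial_2\Gamma=\omega(p,q).\]
\end{prop}

\begin{proof}
By (\ref{normal}), both $\bigoplus_{d\ge0}\kk_d$ and $\bigoplus_{d<0}\kk_d$ are subalgebras of $\hat\kk$. This gives the first two statements. Now let
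\[m=h_-^{-1}e^{A(s_1)}=h_+e^{-B(s_2)}e^{\Gamma\cc},\qquad\mu_i=(\partial_im)m^{-1}.\]
The first expression for $m$ gives $\mu_2=-q$, and the second gives $\mu_1=p+(\partial_1\Gamma)\cc$. Take the coefficient of $\cc$ in the identity $\partial_1\mu_2-\partial_2\mu_1=[\mu_1,\mu_2]$. The result is $\partial_1\partial_2\Gamma=\omega(p,q)$. The other equality follows from (\ref{homog}).
\end{proof}

\section{An analytic study of the sewing equation}

In this section, we solve the sewing equation in three steps. Section 4.1 treats the reduced maps and the matrices $b$, and Section 4.2 treats the nilpotent terms. In Section 4.3, we deduce the convergence of the sewing series, and in Section 4.4 we specialize to $N=1$. Sections 4.5 and 4.6 show that neither the radius nor the range of $N$ can be improved.

Let
\[\Phi_1=e^{-A}(z,\theta),\qquad\Phi_2=e^{B}(z,\theta).\]
These are formal superconformal maps, normalized at $0$ and at $\infty$, respectively. They are the inverses of the two local coordinates, the second being composed with the inversion. Let $\phi_1$ and $\phi_2$ be their reduced maps.

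\begin{defn}\label{radii}
Let $R_1$ be the supremum of those $r$ for which all components of $\Phi_1$ converge, and $\phi_1$ is injective, on $|z|<r$. Let $R_2$ be the supremum of those $r$ for which all components of $\Phi_2$ converge, and $\phi_2$ is injective and omits $0$, on $|z|>1/r$. We assume that $R_1,R_2\in(0,\infty]$.
\end{defn}

Let $P=\{s:|s_1|^2<R_1,\ |s_2|^2<R_2\}$ and $\delta_a(z,\theta)=(a^2z,a\theta)$. The maps
\[\Phi_1^s=e^{-A(s_1)}(z,\theta)=\delta_{s_1}^{-1}\circ\Phi_1\circ\delta_{s_1},\qquad\Phi_2^s=e^{B(s_2)}(z,\theta)=\delta_{s_2}\circ\Phi_2\circ\delta_{s_2}^{-1}\]
depend holomorphically on $s\in P$, and $\Phi_i^s$ is the identity when $s_i=0$. They are holomorphic near $\{|z|\le1\}$ and $\{|z|\ge1\}$, respectively, with injective reduced maps $\phi_i^s$. Put
\[\Delta_1=\C\smallsetminus\phi_1^s(\{|z|<1\}),\qquad\Delta_2=\C\smallsetminus\phi_2^s(\{|z|>1\}).\]
The point $0$ is interior to $\Delta_2$.

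\begin{defn}
A {\it solution of the sewing equation} at $s$ is a pair of superconformal maps $F_i$, holomorphic near $\Delta_i$, such that $F_1$ is normalized at $\infty$, $F_2$ is normalized at $0$, and
\begin{equation}\label{sew}
F_1\circ\Phi_1^s=F_2\circ\Phi_2^s\quad\text{near }\T.
\end{equation}
\end{defn}

Holomorphic dependence on $s$ will always mean joint holomorphy in $s$ and $z$ near the closed sets in question.

\subsection{The reduced sewing equation via the theorems of Fischer-Grauert and Malgrange}

We use two known theorems.

\smallskip
{\bf Fischer-Grauert} \cite{FG}. {\it A proper holomorphic submersion whose fibers are all biholomorphic is locally trivial.}

\smallskip
{\bf Malgrange} (\cite{M}; \cite[Section I.5]{S}). {\it Let $\mathcal E$ be a holomorphic vector bundle on $\hat\C\times P$, with $P$ connected, which is trivial on some fiber $\hat\C\times\{s\}$. The set $Z$ of $s$ for which it is nontrivial on the fiber is empty or an analytic hypersurface. A holomorphic frame along $\{\infty\}\times P$ extends uniquely to a holomorphic frame over $\hat\C\times(P\smallsetminus Z)$, and this frame is meromorphic along $Z$.}

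\begin{prop}[cf. \cite{H}]\label{body}
For $s\in P$, there are unique functions $f_i$, holomorphic near $\Delta_i$, with $f_1=z+O(1)$ at $\infty$, $f_2(0)=0$, and $f_1\circ\phi_1^s=f_2\circ\phi_2^s$ near $\T$. They map $\Delta_1$ and $\Delta_2$ conformally onto the closed exterior and the closed interior of an analytic Jordan curve $C_s$. They depend holomorphically on $s$, and on any further parameters on which $\phi_2$ depends holomorphically.
\end{prop}

\begin{proof}
Locally in the parameters, choose $k>1$ close to $1$. Glue
\[\hat\C\smallsetminus\phi_1^s(\{|z|\le1/k\})\quad\text{to}\quad\C\smallsetminus\phi_2^s(\{|z|\ge k\})\]
by identifying $\phi_1^s(z)$ with $\phi_2^s(z)$ for $1/k<|z|<k$. This gives a proper holomorphic submersion whose fibers have genus zero, with disjoint sections $\infty$ and $0$. By uniformization and the Fischer-Grauert Theorem, there is locally a holomorphic family of isomorphisms of the fibers with $\hat\C$. A holomorphic family of M\"obius transformations normalizes it. Any pair $(f_1,f_2)$ as in the statement is a meromorphic function on the fiber with one simple pole, so the normalized pair is unique.
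\end{proof}

Write the reduced data of $\Phi_i^s$ as $\bigl(\phi_i^s,\sqrt{(\phi_i^s)'}\,\alpha_i^s\bigr)$. Here the square root and $\alpha_i^s$ equal $1$ at $0$ for $i=1$, and at $\infty$ for $i=2$. Thus $\alpha_i^s$ takes values in $SO(N,\C)$. Let $\mathcal E_s$ be the vector bundle on the sewn sphere whose sections are the pairs of row vectors $(\sigma_1,\sigma_2)$ with
\[(\sigma_1\circ\phi_1^s)\,\alpha_1^s=(\sigma_2\circ\phi_2^s)\,\alpha_2^s.\]
It is trivial if and only if there are holomorphic invertible matrices $a_1$ on $\Delta_1\cup\{\infty\}$ and $a_2$ on $\Delta_2$ such that
\begin{equation}\label{frame}
(a_1\circ\phi_1^s)\,\alpha_1^s=(a_2\circ\phi_2^s)\,\alpha_2^s,\qquad a_1(\infty)=1.
\end{equation}
Let $Z$ be the set of $s\in P$ for which $\mathcal E_s$ is nontrivial, and let $\mathcal D=\{\tau:|\tau|^2<R_1R_2\}$.

\begin{prop}\label{bundle}
We have $Z=\{s\in P:s_1s_2\in\mathcal Z\}$, where $\mathcal Z$ is a closed discrete subset of $\mathcal D$ not containing $0$. For $N\le2$, it is empty. For $s\notin Z$, the solution of (\ref{frame}) is unique and orthogonal. It is holomorphic in $s$, and meromorphic along $Z$.
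\end{prop}

\begin{proof}
If $s_2=0$, then $(1,\alpha_1^s)$ solves (\ref{frame}). If $s_1=0$, then $(\alpha_2^s,1)$ does. Suppose that $t\ne0$, and let $\alpha_i$ be the matrix attached to $\Phi_i$. After rescaling the charts, the sewn sphere is obtained by identifying $\phi_1(z)$ with $\phi_2(z/t)$, and the transition matrix is $\alpha_1(z)\alpha_2(z/t)^{-1}$. So the triviality of $\mathcal E_s$ depends only on $t$.

By Proposition \ref{body}, the $\mathcal E_s$ form a bundle on $\hat\C\times P$, and Malgrange's theorem applies. No line $s_1=\text{constant}$ lies in $Z$, so $\mathcal Z$ is closed and discrete. The inverse transposes of the $a_i$ also solve (\ref{frame}), so uniqueness makes the $a_i$ orthogonal.

For $N\le1$, we have $\alpha_i^s=1$. For $N=2$, the group $SO(2,\C)$ is abelian, and each $\alpha_i^s$ has a logarithm on its disc. Then (\ref{frame}) becomes an additive problem, which is solved by a Cauchy integral over $C_s$.
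\end{proof}

\subsection{The solution of the sewing equation}

We first record how a family of maps is expanded at $s=0$.

\begin{prop}\label{taylor}
Let $F_s$ be superconformal near $\T$ and holomorphic in $s$ near $0$, with $F_0$ the identity. As a power series in $s$, we have $F_s^*=e^Y$, where $Y$ has no constant term and its coefficients are contact fields holomorphic near $\T$. If the $F_s$ extend to $|z|\le1$ and are normalized at $0$, the coefficients are holomorphic on $|z|\le1$ and contain only terms of degree $\ge0$. If the $F_s$ extend to $|z|\ge1$ and are normalized at $\infty$, the coefficients contain only terms of degree $<0$. In both cases they have residue zero.
\end{prop}

\begin{proof}
Apply Remark \ref{explog} to the filtration by powers of $s$. In the first case, $F_s^*$ preserves the superfunctions holomorphic on the disc and does not lower weights. In the second case, $F_s^*-1$ lowers weights. The logarithm inherits these properties. Finally, $z^{-1}\theta^{\rm top}$ has degree $0$ and is not holomorphic at $0$.
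\end{proof}

\begin{thm}\label{solve}
The sewing equation has a solution at $s\in P$ if and only if $s\notin Z$. The solution is unique. The maps $F_i$ and $F_i^{-1}$ are holomorphic in $s\in P\smallsetminus Z$ and meromorphic along $Z$.
\end{thm}

\begin{proof}
Choose square roots of $f_1'$ and $f_2'$ such that the first is $1$ at $\infty$ and
\[\bigl(\sqrt{f_1'}\circ\phi_1^s\bigr)\sqrt{(\phi_1^s)'}=\bigl(\sqrt{f_2'}\circ\phi_2^s\bigr)\sqrt{(\phi_2^s)'}.\]
They exist because $\Delta_1\cup\{\infty\}$ and $\Delta_2$ are simply connected. The reduced data of any solution have the form $(f_i,\sqrt{f_i'}\,a_i)$, with $f_i$ as in Proposition \ref{body} and $a_i$ satisfying (\ref{frame}). So there is no solution for $s\in Z$.

If $(\tilde F_1,\tilde F_2)$ is a second solution, then $\tilde F_1\circ F_1^{-1}$ and $\tilde F_2\circ F_2^{-1}$ agree near $C_s$. They define a map with entire components which is normalized at both $0$ and $\infty$. Comparing weights shows that it is the identity. This proves uniqueness.

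Now let $s\notin Z$, and put $S_i=S[f_i,\sqrt{f_i'}\,a_i]$. By Proposition \ref{lift}, $S_1$ is normalized at $\infty$ and $S_2$ at $0$. The map
\[K=S_2\circ\Phi_2^s\circ(\Phi_1^s)^{-1}\circ S_1^{-1}\]
is superconformal near $C_s$ and has reduced data $(z,1)$.

Give $z$ the {\it order} $0$, each $\theta_i$ the order $1$, and each $\zeta_k$ the order $3$. Then $K^*-1$ raises orders, so it is nilpotent. By Remark \ref{explog}, $K^*=e^{X_u}$ for an even $u$, and $X_u$ also raises orders. Since $X_uz=u-\frac12\nu u$ and $X_u\theta_i=\frac12D_iu$, all terms of $u$ have order at least $3$.

We claim that $\res u=0$. This residue is a holomorphic function on the connected set $P\smallsetminus Z$. At $s=0$, the four maps composing $K$ are the identity, and Proposition \ref{taylor} applies to each. By the Campbell-Baker-Hausdorff formula and (\ref{top}), the Taylor series of $\res u$ at $s=0$ vanishes. This proves the claim.

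Let $\mathfrak n^k$ be the space of even superfunctions near $C_s$ with residue zero whose terms have order at least $k+2$. The bracket (\ref{bracket}) lowers orders by at most $2$. So $\mathfrak n^1\supset\mathfrak n^2\supset\cdots$ is a finite filtration as in Proposition \ref{factor}.

The Cauchy integral writes $v\in\mathfrak n^1$ as $v^{\rm out}+v^{\rm in}$, holomorphic outside and inside $C_s$, with $v^{\rm out}(\infty)=0$. Since $N\le4$ and $\res v=0$, all terms of $v^{\rm out}$ at $\infty$ have negative degree. The only Taylor terms of $v^{\rm in}$ of negative degree are the multiples of $1$ and of the $\theta_i$. Move these to $v^{\rm out}$. This defines two complementary projections preserving the filtration. Proposition \ref{factor} now gives
\[K^*=e^{X_-}e^{X_+},\]
where $X_-$ is holomorphic outside $C_s$ with terms of degree $<0$, and $X_+$ is holomorphic inside $C_s$ with terms of degree $\ge0$. Let $K_\pm=e^{X_\pm}(z,\theta)$. Then $K=K_+\circ K_-$, and
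\[F_1=K_-\circ S_1,\qquad F_2=K_+^{-1}\circ S_2\]
is a solution.

The maps $F_i^{\pm1}$ have been obtained from the $a_i$ and $a_i^{-1}=a_i^T$ by finitely many operations. Each is a sum, a product, a derivative in $z$, a substitution of a reduced map, or a Cauchy integral over a contour that can locally be kept fixed. These operations preserve holomorphy in $s$ and the finiteness of the order of poles along $Z$.
\end{proof}

\subsection{The convergence of the sewing series}

\begin{thm}\label{converge}
Let $N\le4$.
\begin{enumerate}
\item[(i)] The series $\Psi_d$, $d\ne0$, extend to meromorphic functions on $\mathcal D$. The union of their sets of poles is exactly $\mathcal Z$.
\item[(ii)] The series $\Gamma$, and the series $e^{\Psi_0}$ acting in any finite-dimensional $\kk_0$-module, extend holomorphically to every simply connected domain $\Omega$ with $0\in\Omega\subset\mathcal D\smallsetminus\mathcal Z$.
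\item[(iii)] The Taylor series at $s=0$ of the solution of (\ref{sew}) are given by $F_1^*=h_-$ and $F_2^*=h_+^{-1}$.
\end{enumerate}
In particular, these series converge absolutely on the largest disc about $0$ in $\mathcal D\smallsetminus\mathcal Z$. For $N\le2$, all the sewing series, including $\Psi_0$, converge absolutely for $|t|<R_1R_2$.
\end{thm}

\begin{proof}
Taking pull-backs in (\ref{sew}) and expanding at $s=0$ gives
\[F_1^*(F_2^*)^{-1}=e^{A(s_1)}e^{B(s_2)}.\]
By Proposition \ref{taylor}, this is a factorization into exponentials of fields of degree $<0$ and of degree $\ge0$. So is (\ref{identity}) with $\cc=0$. Consider the Lie algebra of power series in $s$ without constant term whose coefficients are even contact fields near $\T$ with residue zero. In it, such a factorization is unique by Proposition \ref{factor}. This proves (iii).

The operators $e^{\pm\Psi_0}$ are the weight-preserving parts of $h_+^{\pm1}$, and
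\[\sum_{d<0}\Psi_d=\log h_-,\qquad\sum_{d>0}\Psi_d=\log(h_+e^{-\Psi_0}).\]
Hence each $\Psi_d$ with $d\neq0$ is a polynomial in finitely many expansion coefficients of $F_1$ at $\infty$ and of $F_2^{\pm1}$ at $0$. The same holds for the matrices of $e^{\pm\Psi_0}$ on the span of $z$ and the $\theta_i$. By Theorem \ref{solve}, all of these are meromorphic on $P$ and holomorphic off $Z$. Fix $s_1>0$, use (\ref{homog}), and let $s_1^2$ tend to $R_1$. We obtain meromorphic functions on $\mathcal D$ with poles only in $\mathcal Z$.

Since $\kk_0$ acts faithfully on that span, the $\Lambda^0\otimes\kk_0$-valued series $\xi=e^{-\Psi_0}\partial_\tau e^{\Psi_0}$ is holomorphic on $\mathcal D\smallsetminus\mathcal Z$. In any finite-dimensional $\kk_0$-module, $Y=e^{\Psi_0}$ solves the linear equation $\partial_\tau Y=Y\xi$. So it extends to $\Omega$. For $N\le2$, we have $\xi=\partial_\tau\Psi_0$, and $\Psi_0$ itself extends to $\mathcal D$.

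We turn to $\Gamma$. For $s\notin Z$, define vector fields $p_s$ and $q_s$ by their values on the coordinates:
\[p_s(z,\theta)=-(\partial_1F_2)\circ F_2^{-1},\qquad q_s(z,\theta)=(\partial_2F_1)\circ F_1^{-1}.\]
They are contact fields, being derivatives of families of superconformal maps. The field $p_s$ is holomorphic on and inside $C_s$. The field $q_s$ is holomorphic on and outside $C_s$, with only terms of negative degree at $\infty$. Thus $\omega_{C_s}(p_s,q_s)$ is defined, and is holomorphic on $P\smallsetminus Z$.

By (iii), the Taylor series of $p_s$ and $q_s$ at $s=0$ are the series $p$ and $q$ of Proposition \ref{ode}. Near $s=0$, we may replace $C_s$ by $\T$ and integrate term by term. Propositions \ref{contour} and \ref{ode} then give
\begin{equation}\label{gamma}
\partial_\tau(\tau\partial_\tau\Gamma)=\omega_{C_s}(p_s,q_s).
\end{equation}
So the left side extends to $\mathcal D\smallsetminus\mathcal Z$. On $\Omega$, take the primitive vanishing at $0$, divide by $\tau$, and integrate again. This proves (ii).

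It remains to show that each $\tau_0\in\mathcal Z$ is a pole of some $\Psi_d$. Suppose that it is not. Choose $s^0\in P$ with $s_1^0s_2^0=\tau_0$, and fix $s_1=s_1^0$. The Laurent coefficients of $F_1$ at $\infty$ are polynomials in the $\Psi_d$ with $d<0$. So they are holomorphic at $s_2^0$, and hence so are those of $a_1$.

The polar coefficients of $a_1$ at $s_2=s_2^0$ are therefore holomorphic functions on $\Delta_1\cup\{\infty\}$ with zero expansion at $\infty$, and they vanish. By (\ref{frame}), the polar coefficients of $a_2$ vanish on the boundary of $\Delta_2$, and so vanish identically. Thus $a_1$ and $a_2$ are holomorphic at $s_2^0$. They are orthogonal there by continuity, and solve (\ref{frame}). This contradicts $\tau_0\in\mathcal Z$.
\end{proof}

\begin{rema}\label{examples}
If $[\sE,\sF]=\sH$, $[\sH,\sE]=2\sE$ and $[\sH,\sF]=-2\sF$, then a computation with $2\times2$ matrices gives the formal identity
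\begin{equation}\label{sl2}
e^{a\sE}e^{b\sF}=e^{\frac{b}{1+ab}\sF}\,e^{a(1+ab)\sE}\,e^{\log(1+ab)\sH}.
\end{equation}
Let $N=3$ or $4$, so that $\so(N)$ is $\mathfrak{sl}_2$ or $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. Let $x$ and $y$ be the raising and lowering elements of an $\mathfrak{sl}_2$-triple in a simple ideal. Take $A=J_1(x)$ and $B=J_{-1}(y)$. Then $R_1=R_2=\infty$, but (\ref{sl2}) gives
\[\Psi_{-1}=\frac{t}{1+t}\,J_{-1}(y),\qquad\Gamma=\omega(A,B)\log(1+t).\]
So $\mathcal Z=\{\pm i\}$, and the convergence theorem of \cite{B1} is false for $N=3,4$.
\end{rema}

\subsection{The $N=1$ projective factor and the isomorphism theorem}

In this subsection, $N=1$ and $\omega$ is the Neveu-Schwarz cocycle. We use the notation of \cite{B1}, but write $x$ for the variable called $t^{1/2}$ there.

\begin{cor}\label{barron}
Suppose that the $i$-th tube of $Q_1\in SK(m)$ can be sewn with the $0$-th tube of $Q_2\in SK(n)$. Let $(a,A^{(i)},M^{(i)})$ and $(B^{(0)},N^{(0)})$ be the data of the two local coordinates. Then the series
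\[\Gamma(x^{-1}a,A^{(i)},M^{(i)},B^{(0)},N^{(0)})\]
of \cite[Sections 3.6 and 3.7]{B1} converges absolutely on a disc $|x|<r$ with $r>1$. So does $e^{c\Gamma}$ for every $c\in\C$. Thus the convergence conjectured in \cite{B2} holds, and the isomorphism theorem proved there under that assumption is unconditional.
\end{cor}

\begin{proof}
Put
\[A=-\sum_{j\ge1}\bigl(A_j^{(i)}L_j+M^{(i)}_{j-\frac12}G_{j-\frac12}\bigr),\qquad B=-\sum_{j\ge1}\bigl(B_j^{(0)}L_{-j}+N^{(0)}_{j-\frac12}G_{-j+\frac12}\bigr).\]
Multiply the identity defining $\Gamma$ in \cite[Section 3.6]{B1} on the right by $(\alpha_0^{1/2})^{2L_0}$. It becomes (\ref{identity}) at $s=(1,\alpha_0^{-1/2})$. So the series in question is our $\Gamma(\tau)$ at $\tau=xa^{-1}$.

Let $H^{(1)}$ and $H^{(2)}$ be the two local coordinates, with the $i$-th puncture translated to $0$, and let $I$ be the inversion. Then
\[\Phi_1=(H^{(1)})^{-1}\circ\delta_a,\qquad\Phi_2=(H^{(2)})^{-1}\circ I.\]
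Since the sewing exists, there are $r_1>r_2>0$ with the following properties. The map $(H^{(1)})^{-1}$ is holomorphic with injective reduced map on $|z|<r_1$, and the same holds for $\Phi_2$ on $|z|>r_2$. If $n\ge1$, then $0$ is a puncture of $Q_2$, so $\phi_2$ omits $0$ there. Writing $a_B$ for the body of $a$, we get
\[R_1R_2\ge\frac{r_1}{r_2|a_B|^2}.\]
The components of $a_B^ka^{-k}$ grow at most polynomially in $k$. So Theorem \ref{converge} gives absolute convergence for $|x|^2<r_1/r_2$.

If $n=0$, then $\phi_2$ still omits some $\beta\in\C$ on $|z|>r_2$, since it cannot map a disc conformally onto the sphere. Replace $\Phi_2$ by $(z-\beta,\theta)\circ\Phi_2$. This multiplies (\ref{identity}) on the right by $e^{s_2^2\beta L_{-1}}$. The $L_j$ with $j\ge-1$ and the $G_r$ with $r\ge-1/2$ span a subalgebra of $\hat\kk$. Hence $h_+e^{s_2^2\beta L_{-1}}$ factors without a central term, and $\Gamma$ is unchanged. The previous argument now applies.
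\end{proof}

\subsection{The optimality of the radius}

The next theorem says that the convergence of the sewing series detects exactly how large a disc the local coordinate embeds.

\begin{thm}\label{sharp}
Let $N\le2$, fix $A$, and let $\rho>0$. Then $R_1\ge\rho$ if and only if, for every $B$ with $R_2\ge1$, all the $\Psi_d$ converge for $|t|<\rho$.
\end{thm}

\begin{proof}
One implication is Theorem \ref{converge}. Assume the convergence. By Theorem \ref{converge}(iii), the expansion coefficients of $F_1^{\pm1}$ and $F_2$ are polynomials in the $\Psi_d$, $d\ne0$, and the entries of $e^{-\Psi_0}$. So at $s_1=1$ they also converge for $|t|<\rho$.

First take $\Phi_2=(z-1,\theta)$, for which $R_2=1$. For small $s$, let $(z_0,\theta_0)=\Phi_1^s(s_2^2,0)$. The solution of (\ref{sew}) is
\[F_1=(z-z_0-\theta^T\theta_0,\ \theta-\theta_0),\qquad F_2(z,\theta)=F_1\bigl(\Phi_1^s(z+s_2^2,\theta)\bigr).\]
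Putting $z=0$ and then $s_1=1$, we get $\Phi_1(t,\theta)=F_1^{-1}(F_2(0,\theta))$ as power series in $\tau$. Therefore all components of $\Phi_1$ converge on $|z|<\rho$.

Suppose that $\phi=\phi_1$ is not injective on this disc. By the open mapping theorem, the disc contains points $z_1\ne z_2$ with $\phi(z_1)=\phi(z_2)$ and $\phi'(z_2)\neq0$. Choose $t_0$ with $\max|z_i|<t_0<\rho$, and put $\beta_i=z_i/t_0$. For $\epsilon$ in a small disc, the function
\[g_\epsilon(z)=z-\beta_1+\frac{\epsilon}{z-\beta_2}\]
is injective and omits $0$ on $|z|>1$. Take $\Phi_2=(g_\epsilon,\sqrt{g_\epsilon'}\,\theta)$. By Remark \ref{explog}, it comes from some $B$, and $R_2\ge1$.

Let $\kappa(\epsilon,\tau)$ be the constant term of $f_1$ at $\infty$, taken at $s_1=1$. By Proposition \ref{body} and (\ref{homog}), it is jointly holomorphic for small $\tau$. By assumption, it extends to $|\tau|^2<\rho$ for each fixed $\epsilon$. By Hartogs' lemma \cite[Lemma 2.2.11]{Ho}, a function with these two properties is jointly holomorphic on the larger product of discs. Hence $\partial_\epsilon\kappa(0,\tau)$ is holomorphic for $|t|<\rho$.

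We compute this derivative for small $s$. Write $\psi=\phi_1^s$ and $y_i=s_2^2\beta_i$, so that $\phi_2^s=z-y_1+\epsilon s_2^4/(z-y_2)$. At $\epsilon=0$, we have $f_1(w)=w-\psi(y_1)$ and $f_2(z-y_1)=\psi(z)-\psi(y_1)$. Differentiate $f_1\circ\phi_1^s=f_2\circ\phi_2^s$ at $\epsilon=0$, denoting the derivative by a dot:
\[\dot f_1(\psi(z))=\dot f_2(z-y_1)+\frac{s_2^4\,\psi'(z)}{z-y_2}.\]
So $\dot f_1$ extends to a rational function with one simple pole, namely
\[\dot f_1(w)=\dot f_1(\infty)+\frac{s_2^4\,\psi'(y_2)^2}{w-\psi(y_2)}.\]
Evaluate at $z=y_1$ and use $\dot f_2(0)=0$. At $s_1=1$, this gives
\[\partial_\epsilon\kappa(0,\tau)=\frac{t\,\phi'(t\beta_1)}{\beta_1-\beta_2}-\frac{t^2\phi'(t\beta_2)^2}{\phi(t\beta_1)-\phi(t\beta_2)}.\]
The right side has a pole at $t=t_0$, which is a contradiction. So $\phi$ is injective on $|z|<\rho$, and $R_1\ge\rho$.
\end{proof}

\begin{rema}
The radius is also attained by $\Gamma$ alone. For $N=1$, take $A=-L_2$ and $B=-L_{-2}$. Then $\phi_1=z/\sqrt{1+2z^2}$ and $\phi_2=\sqrt{z^2+2}$, so $R_1R_2=1/2$. Applying (\ref{sl2}) with $\sE=L_2/2$ and $\sF=-L_{-2}/2$ gives $\Gamma=-\frac18\log(1-4t^2)$.

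For a particular pair, the series may converge further. For instance, let $N=0$, $\phi_1=e^z-1$ and $\phi_2=z-1$. Then $R_1R_2=\pi$, while the first part of the proof above shows that all the $\Psi_d$ are entire.
\end{rema}

\subsection{The sewing equation for $N\ge5$}

The definitions of $R_1$, $R_2$ and of a solution of (\ref{sew}) make sense for every $N$.

\begin{prop}\label{five}
Let $N\ge5$, and let
\[A=X_{\zeta_1\theta_1\theta_2\theta_5},\qquad B=X_{\zeta_2z^{-1}\theta_3\theta_4\theta_5}.\]
Then $R_1=R_2=\infty$, and the sewing equation has no solution for any $s$ with $s_1s_2\ne0$.
\end{prop}

Note that the inversion takes $B$ to a multiple of $X_{\zeta_2\theta_3\theta_4\theta_5}$. So both fields define holomorphic local coordinates at their punctures.

\begin{proof}
We have $A^2=B^2=0$, and both reduced maps are the identity. So $R_1=R_2=\infty$. Suppose that $(F_1,F_2)$ is a solution. Then $U=F_1\circ(\Phi_2^s)^{-1}$ is normalized at $\infty$, and $W=F_2\circ(\Phi_1^s)^{-1}$ is holomorphic on $|z|\le1$. By (\ref{sew}), $W=U\circ K$ near $\T$, where
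\[K=\Phi_2^s\circ\Phi_1^s\circ(\Phi_2^s)^{-1}\circ(\Phi_1^s)^{-1}.\]
By (\ref{bracket}),
\[K^*=1-\tau[A,B]=1\pm\tfrac12\tau\,\zeta_1\zeta_2\,X_{z^{-1}\theta_1\theta_2\theta_3\theta_4}.\]
This operator preserves weights. Hence the part of weight $1$ in the even coordinate of $W$ is
\[K^*z=z\mp\tfrac12\tau\,\zeta_1\zeta_2\,z^{-1}\theta_1\theta_2\theta_3\theta_4.\]
This contradicts the holomorphy of $W$ at $0$.
\end{proof}

\section{The convergence of sewing in positive-energy modules}

In this section, we study the series which occur when the sewing identity is applied in a module. For $N=3,4$, the sewing series can have poles inside $\mathcal D$. We show that these singularities always cancel if and only if the module is integrable.

\subsection{Correlation series and integrable modules}

A {\it positive-energy module} is a $\hat\kk$-supermodule $V=\bigoplus_{n\in\frac12\mathbb Z,\,n\ge0}V_n$ such that $\dim V_n<\infty$, $\kk_dV_n\subset V_{n-d}$, and $\cc$ acts by a scalar $c$. For $v\in V_n$ and $v'\in V_m^*$, define the {\it correlation series}
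\[M(\tau)=\langle v',e^Ae^{B(\tau)}v\rangle\in\Lambda[[\tau]].\]
If $\pi_k$ is the projection onto $V_k$, then $M(\tau)=\sum_k\tau^{2(k-n)}\langle v',e^A\pi_ke^Bv\rangle$. So $M$ is the sum over intermediate states in the sewn tube. By (\ref{identity}),
\begin{equation}\label{corr}
M(\tau)=e^{c\Gamma}\langle v',h_-h_+v\rangle.
\end{equation}
The last factor is a polynomial in finitely many $\Psi_d$, $d\neq0$, and the entries of $e^{\Psi_0}$ on $V_n$.

\begin{defn}
For $N=3,4$, the module $V$ is {\it integrable} if $J_{-1}(y)$ acts locally nilpotently for every nilpotent element $y$ of a simple ideal of $\so(N)$. For $N\le2$, we call every positive-energy module integrable.
\end{defn}

\subsection{The removal of a nontrivial bundle}

For $y$ as above, define $B^y$ by $e^{B^y}=e^Be^{J_{-1}(y)}$. By (\ref{normal}), this relation also holds over $\hat\kk$. The new map $\Phi_2$ is the old one followed by $e^{J_{-1}(y)}(z,\theta)$, which is holomorphic for $z\neq0$. So $\phi_2$ is unchanged, $R_2$ does not decrease, and $\alpha_2^s$ is replaced by
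\begin{equation}\label{modify}
\exp(-s_2^2\,y/\phi_2^s)\,\alpha_2^s.
\end{equation}

\begin{prop}\label{hecke}
Let $N=3$ or $4$, and let $\tau_0\in\mathcal D$. After finitely many replacements $B\mapsto B^y$, we have $\tau_0\notin\mathcal Z$.
\end{prop}

\begin{proof}
We may assume that $\tau_0\ne0$. Fix $s\in P$ with $s_1s_2=\tau_0$. The maps $\alpha_i^s$ are defined on discs, so they lift to $\mathrm{Spin}(N,\C)$, with value $1$ at $0$ and $\infty$, respectively. This group is $SL_2$ or $SL_2\times SL_2$. Each factor gives a bundle $\mathcal W$ of rank two with trivial determinant. By Grothendieck's theorem, $\mathcal W\cong\mathcal O(n)\oplus\mathcal O(-n)$ for some $n\ge0$. If $n=0$ for every factor, then $\mathcal E_s$ is trivial. A replacement $B\mapsto B^y$ affects only the factor corresponding to $y$. So it suffices to lower $n$ by one when $n\ge1$.

Let $w$ be the coordinate on $\Delta_2$, and let $\ell\subset\C^2$ be the fiber of the subbundle $\mathcal O(n)$ at $w=0$. Choose a nilpotent $2\times2$ matrix $y$ with $\ell y\ne0$, and let $\mathcal W'$ be the new bundle. By (\ref{modify}), $\mathcal W'$ agrees with $\mathcal W$ away from $w=0$. A section $\sigma$ of $\mathcal W$ on $w\ne0$ is represented in $\mathcal W'$ by $\sigma(1+s_2^2y/w)$.

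Consider a global section of $\mathcal W'$ vanishing at $w=0$. It has $\sigma(1+s_2^2y/w)=O(w)$, so $\sigma$ is holomorphic at $0$. Thus $\sigma$ is a global section of $\mathcal W$, and hence of $\mathcal O(n)$. Writing $\sigma=\sigma^{(0)}+\sigma^{(1)}w+\cdots$, the vanishing condition is
\[\sigma^{(0)}y=0,\qquad\sigma^{(0)}+s_2^2\,\sigma^{(1)}y=0.\]
Since $\sigma^{(0)}\in\ell$, the first equation gives $\sigma^{(0)}=0$. Then $\sigma^{(1)}\in\ell$, and the second gives $\sigma^{(1)}=0$. So these sections are exactly the sections of $\mathcal O(n)$ with a double zero at $0$, and they form a space of dimension $n-1$. If $\mathcal W'\cong\mathcal O(n')\oplus\mathcal O(-n')$ with $n'\ge0$, the same space has dimension $n'$. Therefore $n'=n-1$.
\end{proof}

\subsection{The convergence of the correlation series}

\begin{thm}\label{modules}
Let $N\le4$, and let $V$ be a positive-energy module. The following are equivalent.
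\begin{enumerate}
\item[(i)] For all $A$ and $B$, every correlation series of $V$ converges absolutely for $|t|<R_1R_2$.
\item[(ii)] The module $V$ is integrable.
\end{enumerate}
\end{thm}

\begin{proof}
By (\ref{corr}) and Theorem \ref{converge}, every correlation series extends holomorphically to every simply connected domain $\Omega$ with $0\in\Omega\subset\mathcal D\smallsetminus\mathcal Z$. For $N\le2$, we may take $\Omega=\mathcal D$, and (i) holds. So let $N=3$ or $4$.

Assume (ii). Let $r>0$ be the radius of convergence of $M(\tau)$, and suppose that $r^2<R_1R_2$. Let $|\tau_0|=r$. For each $y$, we have
\[e^{B(\tau)}v=e^{B^y(\tau)}\sum_{k\ge0}\frac{(-\tau^2)^k}{k!}\,J_{-1}(y)^kv,\]
and the sum is finite. Apply this to each of the replacements in Proposition \ref{hecke}. We find that $M$ is a finite combination, with polynomial coefficients, of correlation series of a pair $(A,B')$ whose exceptional set $\mathcal Z'$ does not contain $\tau_0$.

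Since $\mathcal Z'$ is discrete, we can join $0$ to $\tau_0$ by a simple arc which avoids $\mathcal Z'$ and lies in $|\tau|<r$ except at its end. The series of $(A,B')$ extend to a thin neighborhood of this arc. So $M$ is regular at $\tau_0$. This holds at every point of the circle of convergence, which is impossible. Hence (i) holds.

Conversely, suppose that $\sF=J_{-1}(y)$ is not locally nilpotent. Complete $y$ to an $\mathfrak{sl}_2$-triple in its ideal, with raising element $x$. Put $\sE=J_1(x)$, and let $\sH=[\sE,\sF]$, computed in $\hat\kk$. These three elements form an $\mathfrak{sl}_2$-triple. The vectors killed by a power of $\sF$ form a proper graded $\mathfrak{sl}_2$-submodule $V^{\rm fin}$, and $\sF$ is injective on $V/V^{\rm fin}$.

Choose an eigenvector $\bar v$ of $\sH$, with eigenvalue $\mu$, in the lowest nonzero graded piece of this quotient. Then $\sE\bar v=0$. If $\mu$ is a nonnegative integer, replace $\bar v$ by $\sF^{\mu+1}\bar v$. This is a nonzero vector killed by $\sE$, with eigenvalue $-\mu-2$. So we may assume that $\mu$ is not a nonnegative integer.

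Let $v$ be a homogeneous lift of $\bar v$. Let $v'$ be a functional on the same graded piece, vanishing on $V^{\rm fin}$, with $\langle v',v\rangle=1$. For $A=\sE$ and $B=\sF$, we have $R_1=R_2=\infty$, but
\[M(\tau)=\sum_{k\ge0}\frac{t^k}{k!^2}\langle v',\sE^k\sF^kv\rangle=\sum_{k\ge0}\binom{\mu}{k}t^k\]
has radius of convergence $1$. So (i) fails.
\end{proof}

Theorems \ref{converge}, \ref{sharp} and \ref{modules}, together with Remark \ref{examples} and Proposition \ref{five}, prove the Convergence Theorem.

\end{document}
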